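\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15cm,24cm},top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PW}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\title{A short proof of explicit bounds on the spectral function of
manifolds hyperbolic near a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the explicit local Weyl law of Mroz
and Strohmaier. Adding the difference between the Euclidean and the hyperbolic
spectral function to the local counting function keeps it monotone, and so
reduces the problem to the Euclidean one. The argument yields the original
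upper bound and one stronger lower bound for all dimensions. We also show that
one case of the original lower bound is false as stated, and we correct it.
\end{abstract}

\section{Introduction}

Let $(M,\mathsf g)$ be a Riemannian manifold of dimension $n\ge2$, complete or
not, and fix a non-negative self-adjoint extension $\Delta$ of its Laplacian
on $C_0^\infty(M)$. Write $E_\tau$ for the spectral projection of
$\sqrt\Delta$ onto $(-\infty,\tau]$. By elliptic regularity $E_\tau$ has a
smooth kernel $e_\tau$, and the \emph{local counting function}
\[
 N_x(\tau)=e_\tau(x,x)
\]
is polynomially bounded in $\tau$. It is non-decreasing, right-continuous, and
zero for $\tau<0$. If there is an orthonormal basis of eigenfunctions,
$\Delta\varphi_j=\lambda_j^2\varphi_j$, then
$N_x(\tau)=\sum_{\lambda_j\le\tau}|\varphi_j(x)|^2$. For Euclidean space the
local counting function is
\[
 \Phi(\tau)=c_n\tau_+^n,\qquad c_n=\frac{\omega_n}{(2\pi)^n},
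\]
where $\omega_n$ is the volume of the unit ball in $\R^n$.

The local Weyl law $N_x(\tau)=\Phi(\tau)+O(\tau^{n-1})$ goes back to Levitan
and Avakumovi\'c, and H\"ormander~\cite{Hor} extended it to general elliptic
operators. Duistermaat and Guillemin~\cite{DG} and B\'erard~\cite{Ber} reduced
the remainder in Weyl's law under dynamical or curvature hypotheses. These
results leave the constants unspecified. In 2001 Safarov~\cite{Saf} proved a
Fourier Tauberian theorem that gives explicit constants for Euclidean domains.
Strohmaier and Uski~\cite[Appendix~E]{SU} adapted it to hyperbolic surfaces.
Mroz and Strohmaier~\cite[Theorem~3.2]{MS} then treated every dimension,
assuming only that a ball about $x$ is hyperbolic. Theirs is the work closest
to this paper, and the only earlier proof of that theorem known to us.

The proof in~\cite{MS} has two long parts. The first finds the local counting
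function $F$ of $\Hy^n$. It uses explicit solutions of the shifted wave
equation, hypergeometric functions, the Mehler--Fock formula, and a
Paley--Wiener estimate that undoes the shift. The second deals with the fact
that $F$ is not a power of $\tau$. There $F$ is split into a polynomial and an
error $G_n$, differently for even and odd $n$, and the pieces are estimated
with the help of a further Tauberian lemma.

We replace the second part by one observation. Since $F'\le\Phi'$, the function
\begin{equation}\label{S}
 S=N_x+(\Phi-F)
\end{equation}
is non-decreasing, and for short times the cosine transform of $\mathrm dS$ is
exactly the Euclidean one. The Euclidean remainder estimate therefore holds for
$S-\Phi=N_x-F$, with no change in the constants. The first part is replaced by
a short induction on the dimension, using only elementary functions.

The device~\eqref{S} is the contribution of this paper; its ingredients are
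known. The formula for $F$ is the classical Plancherel formula
(see~\cite{Cha}). We derive it from Selberg's transform~\cite{Sel} by the
familiar step from $n$ to $n+2$ (compare~\cite{GN,MS}). The inequality
$F'\le\Phi'$ is implicit in~\cite{MS}, and related comparisons are used for
eigenvalue sums in~\cite{Str,DZ}. The localisation by finite propagation speed
is standard~\cite{CGT}, and the Euclidean estimate is Safarov's. We prove each
of these statements, so no result of~\cite{MS} or~\cite{Saf} is assumed.

One case of~\cite[Theorem~3.2]{MS} is false as stated: the lower bound for
$n=2m+1$ and $0\le\tau\le m$. We show that it holds exactly when its right-hand
side is non-positive, and we give a counterexample for $n=3$. All the other
cases are proved with the original constants or better ones.

Section~\ref{sec:wave} computes the wave kernel on the diagonal.
Section~\ref{sec:est} proves the main result, Theorem~\ref{main}, and deduces
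the inequalities of~\cite{MS} from it. Section~\ref{sec:app} records the
consequences for eigenfunctions and eigenvalues.

\section{The wave kernel}\label{sec:wave}

Put $\hat f(s)=\int f(\lambda)e^{-is\lambda}\dd\lambda$, and let $\PW_d$ be the
space of Schwartz functions $f$ with $\hat f\in C_0^\infty(-d,d)$. For even
$f\in\PW_d$ the operator
\begin{equation}\label{calculus}
 f(\sqrt\Delta)=\frac1{2\pi}\int_\R\hat f(s)\cos(s\sqrt\Delta)\dd s
\end{equation}
has a smooth kernel, whose value at $(x,x)$ is $\int f\dd N_x$. Our aim is to
compute this number when $M$ is hyperbolic near $x$.

Set $a=a_n=(n-1)/2$. We realise $\Hy^n$ as the half space of points
$(\eta,y)\in\R^{n-1}\times(0,\infty)$, with base point $o=(0,1)$. If $r$ is the
distance from $o$, let
\[
 u=2\cosh r-2=\frac{|\eta|^2+(y-1)^2}{y}.
\]
Direct differentiation gives
\begin{equation}\label{laplace}
 \Delta y^{a+it}=(a^2+t^2)\,y^{a+it},\qquad
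 \Delta\bigl(k(u)\bigr)=-u(u+4)k''(u)-n(u+2)k'(u).
\end{equation}

\subsection{The kernel on the diagonal in $\Hy^n$}

For $k\in C_0^\infty([0,\infty))$, Selberg's transform is
$h_n[k](t)=\int_{\Hy^n}k(u)\,y^{a+it}\dd\mathrm{vol}$. In the coordinates
$y=e^s$, $\eta=e^{s/2}\xi$ we have $u=|\xi|^2+4\sinh^2(s/2)$ and
$y^a\dd\mathrm{vol}=\mathrm d\xi\dd s$. Thus
\begin{equation}\label{abel}
 h_n[k](t)=\int_\R g(s)e^{its}\dd s,\qquad
 g(s)=\int_{\R^{n-1}}k\bigl(|\xi|^2+4\sinh^2(s/2)\bigr)\dd\xi ,
\end{equation}
where $g$ is even, smooth and compactly supported. Define
\begin{equation}\label{P}
 P_1(t)=1,\qquad P_2(t)=t\tanh\pi t,\qquad P_{n+2}(t)=(t^2+a_n^2)P_n(t).
\end{equation}

\begin{lem}\label{inversion}
For every $n\ge1$ and $k\in C_0^\infty([0,\infty))$,
\[
 k(0)=nc_n\int_0^\infty h_n[k](t)\,P_n(t)\dd t .
\]
\end{lem}

\begin{proof}
Fourier inversion gives $g(s)=\frac1\pi\int_0^\infty h_n[k](t)\cos ts\dd t$.
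For $n=1$ the claim is this identity at $s=0$, as $c_1=1/\pi$.

For $n=2$ put $w=2\sinh(s/2)$, so that
$g'(s)\dd s=2w\bigl(\int k'(\xi^2+w^2)\dd\xi\bigr)\dd w$. Then
\[
 \pi k(0)=-\iint_{\R^2}k'(\xi^2+w^2)\dd\xi\dd w
 =-\int_0^\infty\frac{g'(s)\dd s}{2\sinh(s/2)}
 =\frac1{2\pi}\int_0^\infty t\,h_2[k](t)
   \int_0^\infty\frac{\sin ts}{\sinh(s/2)}\dd s\dd t .
\]
The inner integral equals $\sum_{j\ge0}2t/(t^2+(j+\frac12)^2)=\pi\tanh\pi t$,
and $2c_2=1/(2\pi)$.

Now assume the claim in dimension $n$, and put
$\kappa(v)=\int_{\R^2}k(v+|\xi|^2)\dd\xi=\pi\int_v^\infty k$.
By~\eqref{abel}, $h_{n+2}[k]=h_n[\kappa]$. Apply the claim to the radial
function $\Delta(\kappa(u))$ on $\Hy^n$. By~\eqref{laplace} its value at $o$ is
$-2n\kappa'(0)=2\pi nk(0)$, and by Green's formula its transform is
$(t^2+a_n^2)h_n[\kappa]$. Hence
\[
 2\pi k(0)=c_n\int_0^\infty h_{n+2}[k](t)\,P_{n+2}(t)\dd t .
\]
Since $c_n/(2\pi)=(n+2)c_{n+2}$, this is the claim in dimension $n+2$.
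\end{proof}

\subsection{The kernel at a point near which $M$ is hyperbolic}

From now on $n\ge2$ and $0<d<\infty$. We assume that the open ball of radius
$d/2$ about $x\in M$ is isometric to the ball of that radius about
$o\in\Hy^n$, with $x$ corresponding to $o$. Define
\begin{equation}\label{F}
 F(\tau)=nc_n\int_0^{\sqrt{\tau^2-a^2}}P_n(t)\dd t\quad(\tau>a),
 \qquad F(\tau)=0\quad(\tau\le a).
\end{equation}

\begin{lem}\label{local}
For every even $f\in\PW_d$ we have $\int f\dd N_x=\int f\dd F$.
\end{lem}

\begin{proof}
First let $M=\Hy^n$ and $x=o$. The kernel of $f(\sqrt\Delta)$, with one
variable fixed at $o$, is smooth and radial. It has compact support
by~\eqref{calculus}, because waves travel at unit speed. A smooth even function
of a real variable is a smooth function of its square~\cite{Whi}, so this
kernel is $k(u)$ with $k\in C_0^\infty([0,\infty))$.

Let $\lambda=\sqrt{a^2+t^2}$. The wave with initial value $y^{a+it}$ and zero
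initial velocity is $\cos(\lambda s)y^{a+it}$. Cutting off $y^{a+it}$ outside a
large ball changes neither this wave at $o$ for $|s|<d$ nor the integral that
defines $h_n[k]$. So~\eqref{calculus} gives $h_n[k](t)=f(\lambda)$, and
Lemma~\ref{inversion} gives $k(0)=\int f\dd F$.

For general $M$, take a smooth $\phi\ge0$ of integral $1$, supported in the
$\varepsilon$-ball about $x$. For $|s|<d/2-\varepsilon$ the hyperbolic wave
$v(s)$ with data $(\phi,0)$ is smooth and compactly supported in the ball of
radius $d/2$. Viewed on $M$, it lies in the domain of $\Delta$ and solves
$v''+\Delta v=0$. Applying $E_\tau$ turns this into an ordinary differential
equation with a bounded operator as coefficient. Its solutions are unique, so
$v(s)=\cos(s\sqrt\Delta)\phi$ on $M$ too. Consequently
\[
 \langle\cos(2s\sqrt\Delta)\phi,\phi\rangle=2\|v(s)\|^2-\|\phi\|^2
\]
has the same value on $M$ and on $\Hy^n$. By~\eqref{calculus}, so does
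$\langle f(\sqrt\Delta)\phi,\phi\rangle$, once $\varepsilon$ is so small that
$\hat f$ is supported in $|s|<d-2\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\section{Estimates}\label{sec:est}

Let $\nu_p^{2p}$ be the lowest Dirichlet eigenvalue of
$(-\mathrm d^2/\mathrm ds^2)^p$ on $(-\frac12,\frac12)$. Equivalently, it is
the infimum of $\|\zeta^{(p)}\|_2^2$ over real
$\zeta\in C_0^\infty(-\frac12,\frac12)$ with $\|\zeta\|_2=1$. We abbreviate
\[
 p=\Bigl\lfloor\frac{n+2}2\Bigr\rfloor,\qquad \nu=\nu_p,\qquad
 R(\tau)=\frac{nc_n}{d}\Bigl(\tau+\frac\nu d\Bigr)^{n-1}.
\]
The Euclidean estimate is~\cite[Corollary~2.9]{Saf}, except that we allow an
atom at $0$. The proof below keeps Safarov's test functions and his odd
extension. It obtains his basic inequality~\eqref{basic} from Chebyshev's
inequality for monotone functions.

\begin{thm}[Safarov]\label{safarov}
Let $S$ be non-decreasing, right-continuous, polynomially bounded, and zero on
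$(-\infty,0)$. If $\int f\dd S=\int f\dd\Phi$ for all even $f\in\PW_d$, then
\[
 -\tfrac2\pi\nu^2R(\tau)\le S(\tau)-\Phi(\tau)
 \le\bigl(\tfrac2\pi\nu^2+\nu\bigr)R(\tau)\qquad(\tau\ge0).
\]
\end{thm}

\begin{proof}
By right-continuity we may take $\tau>0$. Fix $\sigma>\nu/d$ and choose a real
$\zeta\in C_0^\infty(-\frac d2,\frac d2)$ with $\|\zeta\|_2=1$ and
$\|\zeta^{(p)}\|_2\le\sigma^p$. Then $\rho=|\hat\zeta|^2/(2\pi)$ is an even
probability density in $\PW_d$, and $\int t^{2p}\rho\le\sigma^{2p}$. Since
$2p\ge n+1$, H\"older's inequality gives
\begin{equation}\label{moments}
 \int|t|^j\rho(t)\dd t\le\sigma^j\qquad(0\le j\le n+1).
\end{equation}
Also $\rho\le d/(2\pi)$ by the Cauchy--Schwarz inequality. The first absolute
moment of $\rho$ is therefore at least that of the uniform density on
$[-\pi/d,\pi/d]$:
\begin{equation}\label{b}
 b:=\int|t|\rho(t)\dd t\ge\frac{\pi}{2d}.
\end{equation}

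The odd function $\tilde S(s)=S(s)-S(-s)$ is non-decreasing. Put
\[
 A(t)=\frac{\tilde S(\tau+|t|)+\tilde S(\tau-|t|)}2,\qquad
 B(t)=\frac{\tilde S(\tau+|t|)-\tilde S(\tau-|t|)}2 .
\]
Then $|S(\tau)-A(t)|\le B(t)$. Moreover $(|t|-b)(B(t)-B(b))\ge0$, because $B$
is a non-decreasing function of $|t|$. Integrating both inequalities against
$\rho$ gives
\begin{equation}\label{basic}
 \Bigl|S(\tau)-\int A\rho\Bigr|\le\int B\rho\le\frac1b\int|t|B\rho .
\end{equation}

The integrals $\int A\rho$ and $\int|t|B\rho$ equal
$\int\psi(t)\tilde S(\tau+t)\dd t$ for $\psi=\rho$ and $\psi=t\rho$
respectively. By Fubini's theorem,
\[
 \int\psi(t)\tilde S(\tau+t)\dd t=\int f\dd S,\qquad
 f(\lambda)=\int_\lambda^\infty\bigl(\psi(s-\tau)-\psi(-s-\tau)\bigr)\dd s .
\]
The last integrand is odd and lies in $\PW_d$, so $f$ is even and lies in
$\PW_d$. We may thus compute both integrals with $\Phi$ in place of $S$. Call
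the corresponding functions $A_0$ and $B_0$. We have $A_0(0)=\Phi(\tau)$ and
$B_0(0)=0$, and for $t>0$ the derivatives of $A_0$ and $B_0$ are
$\frac12nc_n\bigl((\tau+t)^{n-1}\mp|\tau-t|^{n-1}\bigr)$. Hence
$A_0(t)-\Phi(\tau)$ and $B_0(t)$ both lie between $0$ and
$nc_n|t|(\tau+|t|)^{n-1}$. Expanding the power and using~\eqref{moments}
and~\eqref{b}, we get
\begin{equation}\label{two}
 0\le\int A\rho-\Phi(\tau)\le nc_n\sigma(\tau+\sigma)^{n-1},\qquad
 \frac1b\int|t|B\rho\le\frac{2d}\pi\,nc_n\sigma^2(\tau+\sigma)^{n-1}.
\end{equation}
Insert these in~\eqref{basic} and let $\sigma\to\nu/d$.
\end{proof}

Our main result is that hyperbolic space obeys the same estimate, with $F$ in
place of $\Phi$.

\begin{thm}\label{main}
Suppose that the ball of radius $d/2$ about $x\in M$ is isometric to a ball of
that radius in $\Hy^n$, $n\ge2$. Then for all $\tau\ge0$
\begin{equation}\label{sharp}
 -\tfrac2\pi\nu^2R(\tau)\le N_x(\tau)-F(\tau)
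 \le\bigl(\tfrac2\pi\nu^2+\nu\bigr)R(\tau).
\end{equation}
In particular,
\begin{equation}\label{explicit}
 c_n\Bigl(\tau-\frac{n-1}2\Bigr)_+^n-\tfrac2\pi\nu^2R(\tau)\le N_x(\tau)
 \le c_n\tau^n+\bigl(\tfrac2\pi\nu^2+\nu\bigr)R(\tau).
\end{equation}
\end{thm}

The only further fact needed is a comparison of densities.

\begin{lem}\label{density}
For $\tau>a$ we have $nc_n(\tau-a)^{n-1}\le F'(\tau)\le nc_n\tau^{n-1}$.
\end{lem}

\begin{proof}
Let $t=\sqrt{\tau^2-a^2}\ge\tau-a$ and $q_j=\tau P_j(t)/t$, so that
$F'(\tau)=nc_nq_n$. It suffices to show that $t^{j-1}\le q_j\le\tau^{j-1}$ for
$2\le j\le n$. This is clear for $q_3=\tau t$. It holds for
$q_2=\tau\tanh\pi t$ because
\[
 1\le\coth^2\pi t=1+\frac1{\sinh^2\pi t}\le1+\frac{a^2}{t^2}
 =\frac{\tau^2}{t^2}.
\]
Passing from $j$ to $j+2\le n$ multiplies $q_j$ by $t^2+a_j^2$, which lies
between $t^2$ and $\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
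By Lemma~\ref{density}, $\Phi-F$ is non-decreasing, and hence so is
$S=N_x+\Phi-F$. By Lemma~\ref{local}, $\int f\dd S=\int f\dd\Phi$ for every
even $f\in\PW_d$. Theorem~\ref{safarov} therefore bounds $S-\Phi=N_x-F$, which
proves~\eqref{sharp}. Integrating Lemma~\ref{density} gives
$c_n(\tau-a)_+^n\le F(\tau)\le c_n\tau^n$, and~\eqref{explicit} follows.
\end{proof}

\subsection{The inequalities of Mroz and Strohmaier}

The upper bound in~\eqref{explicit} is exactly that
of~\cite[Theorem~3.2]{MS}, with $d=d(x)$. The lower bounds stated there are the
following three, with $C=\|G_n\|_\infty$. We use nothing about this norm except
that it is non-negative.\footnote{The numerical majorants for $\|G_n\|_\infty$
listed in~\cite{MS} are not needed. As printed, the one for $n=5$ is negative
and so cannot bound a norm.}

\begin{cor}\label{original}
Keep the hypothesis of Theorem~\ref{main}, and let $C\ge0$.
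\begin{enumerate}
\item[(i)] If $n=2m+2$, so that $a=m+\frac12$ and $\nu=\nu_{m+2}$, then for all
$\tau\ge0$
\[
 N_x(\tau)\ge-C+c_n\Bigl\{(\tau-a)^n-a^n-\frac{n\nu}d
 \Bigl[\Bigl(a+\frac\nu d\Bigr)^{n-1}
 +\frac{2\nu}\pi\Bigl(\tau+\frac\nu d\Bigr)^{n-1}\Bigr]\Bigr\}.
\]
\item[(ii)] If $n=2m+1$, so that $a=m$ and $\nu=\nu_{m+1}$, then for all
$\tau>m$
\[
 N_x(\tau)\ge c_n\Bigl((\tau-m)^n-\frac{2n\nu^2}{\pi d}
 \Bigl(\tau+\frac\nu d\Bigr)^{n-1}\Bigr)-C .
\]
\item[(iii)] Let $n=2m+1$ and $0\le\tau\le m$. For given $n,d,\tau,C$, the
inequality
\begin{equation}\label{false}
 N_x(\tau)\ge c_n\Bigl(\tau^n-\frac{2n\nu^2}{\pi d}
 \Bigl(\tau+\frac\nu d\Bigr)^{n-1}\Bigr)-C
\end{equation}
holds for all $(M,\Delta,x)$ satisfying the hypothesis if and only if its
right-hand side is non-positive.
\end{enumerate}
\end{cor}

\begin{proof}
For $\tau\ge0$ we have $(\tau-a)^n-a^n\le(\tau-a)_+^n$. So (i) and (ii) follow
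from~\eqref{explicit} by subtracting non-negative terms from the lower bound.
In (iii) the condition is sufficient because $N_x\ge0$. For necessity take $M$
to be the hyperbolic ball of radius $d/2$ about $x$, with the Dirichlet
Laplacian. Its eigenvalues exceed $m^2$, the bottom of the spectrum of $\Hy^n$,
so $N_x=0$ on $[0,m]$.
\end{proof}

\begin{exm}
Take $n=3$ and $\tau=1$. The constant in~\cite{MS} is $C=1/(12\pi^2)$, and
$c_3=1/(6\pi^2)$. As $d\to\infty$, the right-hand side of~\eqref{false} tends
to $1/(12\pi^2)$. But $F(1)=0$, so~\eqref{sharp} gives $N_x(1)=O(1/d)$,
uniformly in $M$. Thus~\eqref{false} fails on every $3$-manifold, closed or
not, at any point with a large enough hyperbolic ball about it. The error
enters in the case $\tau\in[0,m]$ of~\cite[Lemma~3.4]{MS}. The correct main
term in that range is $0$ rather than $c_n\tau^n$, as in~\eqref{explicit}.
\end{exm}

\section{Applications}\label{sec:app}

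The function $S$ has the same jumps as $N_x$. This gives the eigenfunction
bound of~\cite[Corollary~3.7]{MS} without its additive term $\|G_n\|_\infty$.

\begin{cor}
Under the hypothesis of Theorem~\ref{main}, an $L^2$-normalised eigenfunction
$\varphi$ of $\Delta$ with eigenvalue $\lambda^2$, $\lambda>0$, satisfies
$|\varphi(x)|^2\le\frac4\pi\nu^2R(\lambda)$.
\end{cor}

\begin{proof}
Take $S=N_x+\Phi-F$ and $\tau=\lambda$ in the proof of Theorem~\ref{safarov}.
The jump of $S$ at $\lambda$ is at least $|\varphi(x)|^2$, and it is at most
$2B(t)$ for every $t\ne0$. Multiply by $|t|\rho(t)/b$, integrate,
use~\eqref{two}, and let $\sigma\to\nu/d$.
\end{proof}

Finally, on a closed hyperbolic manifold one may take $d$ to be the length of a
shortest closed geodesic, at every point. Integrating over $M$ then shows that
\eqref{sharp} and~\eqref{explicit} also hold with $N_x(\tau)$ replaced by
$\#\{j:\lambda_j\le\tau\}/\mathrm{vol}(M)$.

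\begin{thebibliography}{99}
\bibitem{Hor} L. H\"ormander: \emph{The spectral function of an elliptic
operator}, Acta Math. 121 (1968), 193--218.
\bibitem{DG} J. J. Duistermaat, V. Guillemin: \emph{The spectrum of positive
elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975),
39--79.
\bibitem{Ber} P. B\'erard: \emph{On the wave equation on a compact Riemannian
manifold without conjugate points}, Math. Z. 155 (1977), 249--276.
\bibitem{Saf} Yu. Safarov: \emph{Fourier Tauberian theorems and applications},
J. Funct. Anal. 185 (2001), 111--128. Numbering as in arXiv:math/0003014.
\bibitem{SU} A. Strohmaier, V. Uski: \emph{An algorithm for the computation of
eigenvalues, spectral zeta functions and zeta-determinants on hyperbolic
surfaces}, Comm. Math. Phys. 317 (2013), 827--869.
\bibitem{MS} K. Mroz, A. Strohmaier: \emph{Explicit bounds on eigenfunctions
and spectral functions on manifolds hyperbolic near a point}, arXiv:1305.3771
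(2013). All statements and numbers quoted here refer to the arXiv text.
\bibitem{Cha} I. Chavel: \emph{Eigenvalues in Riemannian Geometry}, Academic
Press, 1984.
\bibitem{Sel} A. Selberg: \emph{Harmonic analysis and discontinuous groups in
weakly symmetric Riemannian spaces with applications to Dirichlet series},
J. Indian Math. Soc. 20 (1956), 47--87.
\bibitem{GN} A. Grigor'yan, M. Noguchi: \emph{The heat kernel on hyperbolic
space}, Bull. London Math. Soc. 30 (1998), 643--650.
\bibitem{Str} R. S. Strichartz: \emph{Estimates for sums of eigenvalues for
domains in homogeneous spaces}, J. Funct. Anal. 137 (1996), 152--190.
\bibitem{DZ} G. Dai, L. Zhao: \emph{P\'olya's conjecture for hyperbolic balls
and Berezin--Li--Yau type inequalities}, arXiv:2611.13910 (2026).
\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor: \emph{Finite propagation speed,
kernel estimates for functions of the Laplace operator, and the geometry of
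complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.
\bibitem{Whi} H. Whitney: \emph{Differentiable even functions}, Duke Math. J.
10 (1943), 159--160.
\end{thebibliography}
\end{document}
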